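\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thma*}{Theorem A*}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathcal{C}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\title[The solvable Baer--Suzuki theorem without the Classification]{The Sharp Solvable Baer--Suzuki Theorem without the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that an element of a finite group lies in the solvable radical if any four of its conjugates generate a solvable subgroup. The number four is best possible. The known proofs rest on the Classification of Finite Simple Groups, and the best constant available without it was seven. Our argument uses only the Baer--Suzuki theorem, standard facts about solvable groups, and a property of graphs with no induced path on four vertices.
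\end{abstract}
\maketitle

\section{Introduction}

The Fitting subgroup of a finite group can be recognized from pairs of conjugates.

\begin{thm}[Baer--Suzuki]
Let $z$ be a $q$-element of a finite group $G$, where $q$ is prime. If $\gen{z,z^g}$ is a $q$-group for every $g\in G$, then $z\in O_q(G)$.
\end{thm}

For the solvable radical $O_\infty(G)$, even triples are not enough, because any three transpositions in $S_n$ generate a solvable group. Guest \cite{Gu} and Gordeev, Grunewald, Kunyavski\u{\i} and Plotkin \cite{GGKP2} showed that pairs do suffice for elements of prime order $p\ge5$. Four conjugates suffice for every element \cite{FGG,GGKP1}. These results were obtained by working through the list of finite simple groups.

The Baer--Suzuki theorem has a very short proof \cite{AL}, so one would like to know whether its solvable counterpart is also elementary. For Thompson's theorem that solvability is detected by pairs of elements, Flavell \cite{Fl1} showed that this is so. For conjugates, he obtained the constant ten without the Classification, and four for elements of prime order $p\geq5$ (see the account in \cite[Section 1]{GGKP2}). Al-Roqi and Flavell \cite{AF} studied elements of order $3$. The best general result known to us is due to Flavell, Guest and Guralnick.

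\begin{thm}[\cite{FGG}, without the Classification]
If any seven conjugates of $x$ generate a solvable subgroup of the finite group $G$, then $x\in O_\infty(G)$.
\end{thm}

We close the gap between seven and the optimal constant.

\begin{thma}[without the Classification]
Let $G$ be a finite group and $x\in G$. Then $x\in O_\infty(G)$ if and only if any four conjugates of $x$ generate a solvable subgroup.
\end{thma}

The statement is that of \cite{FGG,GGKP1}. What is new is that it does not depend on the Classification. We use neither the odd order theorem nor any partial classification, such as those of $N$-groups or $3$-transposition groups. The passage to linear groups in \cite{FGG} uses only the finite case, so it too becomes independent of the Classification, as does the following consequence.

\begin{cor}
Suppose that $x\notin O_\infty(G)$, but $x\in O_\infty(M)$ for every maximal subgroup $M$ containing $x$. Then four conjugates of $x$ generate $G$.
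\end{cor}
\begin{proof}
By Theorem A, some four conjugates generate a nonsolvable group. If they lay in a maximal subgroup $M$, they would all lie in $O_\infty(M)$.
\end{proof}

Our method does not give elementary proofs of the two-conjugate theorem of \cite{Gu,GGKP2} or of the theorem of \cite{GKPS}. For the latter, see the remark in \cite{Sa}.

The proof has three parts. Sections 3--6 exclude certain solvable sections. Here we follow Flavell \cite{Fl2} and \cite[Section 3]{FGG} in maximizing the Fitting height and counting complements, and Lemma~\ref{witness} saves one conjugate. This method alone cannot reach four, since some solvable groups need five conjugates to attain their Fitting height. Section 7 restricts the groups generated by two conjugates, by a descent inside one local subgroup. Section 8 shows that a natural graph on the class has no induced path on four vertices. The graph then has two vertices with the same neighbors, and this gives the final contradiction. The use of such vertices is suggested by Fischer's work on $3$-transpositions \cite{Fi}.

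\section{Reduction}

Theorem A follows from the next statement.

\begin{thma*}
Let $G$ be a finite group with $O_\infty(G)=1$, and let $x\in G$ have prime order $p$. Let $\C$ be the set of generators of the conjugates of $\gen x$. Suppose that $\gen{\C\cap H}$ is solvable for every proper subgroup $H$. Then some four members of $\C$ generate a nonsolvable group.
\end{thma*}

Indeed, the ``only if'' part of Theorem A is clear. Let $(G,x)$ be a counterexample to the converse with $|G|$ minimal. Then $O_\infty(G)=1$, and we may replace $x$ by a power of prime order. By minimality, $\C\cap H\subseteq O_\infty(H)$ for every proper subgroup $H$. This contradicts Theorem A*.

\emph{From now on $G$, $p$ and $\C$ form a counterexample to Theorem A*.} Thus any four members of $\C$ generate a solvable group.

\section{Preliminaries}

Groups act on the right, and $[a,b]=a^{-1}a^b$. \emph{Height} means Fitting height. We use coprime action freely. In particular, if $H$ is solvable, a $q$-element outside $O_q(H)$ acts nontrivially on a chief factor of order prime to $q$.

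Suppose that $A$ acts on an $\ell$-group $R$, and that $Z$ is a normal $\ell'$-subgroup of $A$. Call $R$ \emph{$Z$-minimal} if $Z$ acts nontrivially on $R$ but trivially on each proper $A$-invariant subgroup. Then $R=[R,Z]$, the $A$-module $R/\Phi(R)$ is irreducible, and
\[
C_R(Z)=\Phi(R)=R'\le Z(R).
\]
If $|R/\Phi(R)|=4$, then $R$ is a four-group or $Q_8$. When $A=Z=\gen x$ we say \emph{$x$-minimal}. We also need the following observation, obtained by taking $g\in Z_2(T)\setminus Z(T)$.
\begin{itemize}
\item[$(*)$] If $T$ is a nonabelian $p$-group with two given generators, then one of them, say $x$, has a conjugate $x^g=xc$ with $1\ne c\in Z(T)\cap T'$.
\end{itemize}

A \emph{section} always means a group $K/L$ with $K$ a solvable subgroup of $G$. Its \emph{marked} elements are the images of members of $\C\cap K$. A \emph{triple} is a section generated by three marked elements, repetitions allowed. It is a \emph{conjugate triple} if these can be chosen conjugate in it.

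A \emph{layer} for $A\le G$ is an elementary abelian group $V=V_1/V_2$, where $A$ normalizes $V_1$ and $V_2$ and $V_1A$ is solvable. It is an $A$-module, and its submodules and quotients are again layers.

\begin{lem}\label{lift}
Let $S=K_0/L_0$ be a triple. There is a triple $K\le K_0$ mapping onto $S$, with kernel $L$, such that $L/O_p(L)$ is a $p'$-subgroup of $\Phi(K/O_p(L))$.

Suppose that $S$ is generated by three conjugates of the image of $x\in\C\cap K_0$. Then $K$ can be chosen to be generated by three $K$-conjugates of $x$, and so that each primitive action of $K$ in which $x$ fixes a point factors through $S$.
\end{lem}

We call $K$ a \emph{minimal lift} of $S$. For conjugate triples we always use the second form.

\begin{proof}
Choose preimages in $\C$ of the three generators. Take $K$ minimal subject to mapping onto $S$ and containing an $L_0$-conjugate of each preimage. In the second case, take $K$ minimal subject to mapping onto $S$ and containing $x$. The claims about generation and primitive actions follow at once.

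Let $T$ be a Sylow $p$-subgroup of $L$. If $T\le M\le K$ and $ML=K$, then $M$ contains an $L$-conjugate of each $p$-element of $K$, so $M=K$. Taking $M=N_K(T)$ shows that $T\trianglelefteq K$. Taking $M$ maximal shows that $L/T\le\Phi(K/T)$.
\end{proof}

\begin{lem}\label{up}
Let $V$ be an irreducible layer for $A$, with $B=A/C_A(V)\ne1$.
\begin{itemize}
\item[(a)] Either $V$ is isomorphic to a chief factor of $A$, or $V\rtimes B$ is a section in which the conjugates of marked elements of $B$ are marked.
\item[(b)] If $B$ is a triple and $V$ is not a $p$-group, then $V\rtimes B$ is such a section.
\item[(c)] If $B=\gen{c_1,c_2,c_3}$ and $\sum\dim[V,c_i]>\dim V$, then suitable $V$-conjugates of $c_1,c_2,c_3$ generate $V\rtimes B$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The group $A\cap V_1$ either covers or avoids $V$. In the second case, $AV_1/C_A(V)V_2\cong V\rtimes B$.

(b) Replace $A$ by a minimal lift $K$ of $B$. The preimage of $F(B)$ is nilpotent modulo $O_p(L)$, so it centralizes every chief factor of $K$ of order prime to $p$. It does not centralize $V$. Now apply (a).

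(c) The complements to $V$ are conjugate, so there are $|V|$ of them. A triple of $V$-conjugates generates either $V\rtimes B$ or a complement, and each complement arises from at most one triple. There are $\prod|[V,c_i]|>|V|$ triples.
\end{proof}

\begin{lem}\label{witness}
Let $A\le G$ be a triple, and let $a,b\in\C\cap A$. Suppose that $z=a^{-1}b$ is a nontrivial $q$-element.
\begin{itemize}
\item[(a)] There is a solvable subgroup $H\ge A$ with $z\notin O_q(H)$. In particular, $z$ acts nontrivially on an irreducible layer for $A$ of characteristic different from $q$.
\item[(b)] Suppose that $Z=\gen{z^A}$ is a $q$-group, and put $Y=O_q(H)$. There is an $A$-invariant subgroup $R$, with $Y<R\le H$, such that $\ol R=R/Y$ is a $Z$-minimal $\ell$-group for a prime $\ell\ne q$. Put
\[
V=\ol R/\Phi(\ol R),\qquad X=O^q(R),\qquad W=(X\cap Y)/\Phi(X\cap Y).
\]
Then $V\rtimes A/C_A(V)$ is a section, $X=[X,Z]$, and $W=[W,X]$. An element of $A$ that centralizes $Z$ and $V$ also centralizes $\ol R$.
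\end{itemize}
\end{lem}

We call the data in (b) a \emph{witness} for $z$, and keep this notation for it.

\begin{proof}
(a) Put $D=\gen{a,b}$ and $N=\gen{z^D}$. If $N$ is not a $q$-group, take $H=A$. Otherwise choose $g$, by the Baer--Suzuki theorem, so that $\gen{z,z^g}$ is not a $q$-group. The group $H_0=\gen{D,D^g}$ is solvable and $z\notin O_q(H_0)$. So $z$ acts nontrivially on a chief factor $E$ of $H_0$ of order prime to $q$.

One of $a$ and $b$, say $a$, acts nontrivially on $[E,N]$. Choose $v\in H_0$ representing a vector of $[E,N]$ that is moved by $a$. Then $\gen{a,b,a^v}$ has a nontrivial normal section inside $[E,N]$, and $N$ has no fixed points on it. Hence $z\notin O_q(\gen{a,b,a^v})$. The group $H=\gen{A,a^v}$ is generated by four members of $\C$, and is as required.

(b) The group $Z$ acts nontrivially on the $q'$-group $F(H/Y)$. Choose a $Z$-minimal subgroup $\ol R$ there. Since $Z$ centralizes all chief factors of $A$, Lemma~\ref{up}(a) gives the section. The assertions about $X$ and $W$ follow from $X=O^q(X)$. Finally, let $s$ centralize $Z$ and $V$. Then $g\mapsto[g,s]$ is a $Z$-equivariant homomorphism $\ol R\to\Phi(\ol R)$, so it vanishes on $[\ol R,Z]=\ol R$.
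\end{proof}

\begin{lem}\label{step}
Let $A\le G$ be a conjugate triple of height $f\ge2$. There is a section $V\rtimes B$ of height $f+1$, where $B$ is a quotient of $A$ of height $f$ and $V$ is a faithful irreducible $B$-module. If $A$ is dihedral with $A'$ of prime power order, we can take $B=A$.
\end{lem}
\begin{proof}
Let $Q\neq 1$ be a Sylow subgroup of the last nontrivial term of the lower nilpotent series of $A$. Then $Q=[Q,A]$, so a marked generator $x$ has $z=[x,n]\ne1$ for some $n\in Q$. In the dihedral case take $n$ of prime order. Use a witness for $z$.
\end{proof}

\section{Linear groups generated by three conjugates}

\begin{lem}\label{linear}
Let $A$ be a finite solvable group generated by three conjugates of an element $x$ of prime order $p$. Let $V$ be a faithful irreducible $A$-module of dimension $n>1$ over an algebraically closed field. Suppose that $\nu=\dim[V,x]\le n/3$.
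\begin{itemize}
\item[(a)] If $p$ is odd, then $p=3$, $A$ has height $3$, and $A/Z(A)\cong ASL_2(3)$, with $x$ fixing a point of the affine plane.
\item[(b)] If $p=2$, then one of the following holds:
\begin{itemize}
\item[(i)] $A$ has a quotient $S_4$;
\item[(ii)] $A'/A''$ has exponent $3$;
\item[(iii)] $A$ has a nonabelian quotient $A_0$ with $O_3(A_0)=1$, in which the product of any two conjugates of $x$ has order dividing $12$.
\end{itemize}
\end{itemize}
\end{lem}
\begin{proof}
The commutator spaces of the three generators span $V$, so $\nu=n/3$.

\emph{Suppose that $V$ is imprimitive.} Choose a system of blocks that $A$ permutes primitively. This action is affine on $\mathbb F_\ell^m$. The element $x$ must fix a block, since otherwise $\nu\geq n/2$. So its fixed blocks form an affine subspace of codimension $j\ge1$, and
\[
\nu/n\ge(1-p^{-1})(1-\ell^{-j}).
\]
If $\ell^j=2$, then $x$ induces an involution. It follows that $p=2$ and $\ell^j\le3$.

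The three generators therefore fix affine hyperplanes. Irreducibility of the linear part gives $m\le3$. If $m=3$, the hyperplanes meet in a fixed point, which is impossible. If $m=\ell=2$, the induced group is $S_4$. If $m=2$ and $\ell=3$, the linear part induces on the four lines a group generated by conjugate transpositions and having no fixed point. This group is $S_4$. In both cases (i) holds.

Otherwise there are three blocks, and each generator is trivial on its fixed block. Use two of the generators to identify the blocks. The third then shows that $A\le\gen g\wr S_3$ for a single transformation $g$ of a block. So the blocks have dimension $1$. The group $A'$ is generated by monomial matrices of determinant $1$ that induce $3$-cycles. These have order $3$, which gives (ii).

\emph{Suppose that $V$ is primitive.} Let $E$ be minimal among the noncentral normal subgroups. Abelian normal subgroups are scalar, so $E$ is an $s$-group of class $2$, where the prime $s$ is not the characteristic. Moreover $\ol E=E/Z(E)$ is an irreducible symplectic $A$-module. By Clifford theory, $V=V_1\otimes V_2$, where $V_1$ is an irreducible $E$-module and $A$ acts projectively and irreducibly on both factors.

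Assume that $\dim V_2>1$. Each eigenspace of $x$ on $V_i$ has dimension at most $\frac23\dim V_i$, as otherwise the generators would share an eigenvector. Let $\alpha_{\lambda,j}$ and $\beta_{\lambda,j}$ count the Jordan blocks of $x$ on $V_1$ and $V_2$ with eigenvalue $\lambda$ and size at least $j$. Then
\[
\dim C_V(x)=\sum_{\lambda,j}\alpha_{\lambda,j}\beta_{\lambda^{-1},j}\le\left(\tfrac49+\tfrac19\right)n,
\]
a contradiction. So $E$ is irreducible and $n^2=|\ol E|$. As $3$ divides $n$, we have $s=3$. Put $A_0=A/C_A(\ol E)=A/EZ(A)$. A subgroup of $E$ whose image in $\ol E$ has order $k$ fixes a subspace of dimension at most $n/k$.

Let $p$ be odd. For $e\in E$, the group $\gen{x,x^e}$ fixes a subspace of dimension at least $n/3$. Hence the $\gen x$-submodule of $\ol E$ generated by $[x,e]$ has order at most $3$. So $x$ is unipotent on $\ol E$, and $p=3$.

Let $\chi$ be the (Brauer) character of the $3$-group $E\gen x$ on $V$. Then $|\chi(x)|\ge n/2$. Also $\sum_{e\in\ol E}|\chi(xe)|^2=n^2$, by \cite[Lemma 8.14]{Is}. At least $|[\ol E,x]|$ of the terms equal $|\chi(x)|^2$. Therefore $x$ is a transvection on $\ol E$. Since $A$ is generated by three conjugates of $x$ and $\dim\ol E$ is even, we get $\dim\ol E=2$, $n=3$ and $A_0=SL_2(3)$. Two of the generators generate $A_0$. They generate a reducible group on $V$, so its image in $A/Z(A)$ is a complement to $\ol E$. This proves (a).

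Let $p=2$. The space $[\ol E,x]$ is nondegenerate. If its dimension is at least $4$, then $x$ inverts a subgroup of $E$ isomorphic to $C_3\times C_3$. It interchanges eight of the nine eigenspaces of this subgroup in pairs, so $\nu\ge4n/9$. Hence $\dim[\ol E,x]=2$.

Let $x'$ be a conjugate of $x$, and put $g=xx'$. On $\ol E$, the operator $g+g^{-1}$ is self-adjoint and commutes with $x$ and $x'$. So it acts on the planes $[\ol E,x]$ and $[\ol E,x']$ as scalars $\tau,\tau'\in\mathbb F_3$. It follows that
\[
(g-1)(g^2-\tau g+1)(g^2-\tau'g+1)=0,
\]
where the last factor is omitted if $\tau=\tau'$. This polynomial divides $g^{12}-1$, so (iii) holds.
\end{proof}

An irreducible module over a finite field becomes a sum of Galois conjugate irreducible modules over the algebraic closure. With Lemma~\ref{up}(c), this gives the following.
\begin{itemize}
\item[$(\dagger)$] In Lemma~\ref{step}, either $V\rtimes B$ is a conjugate triple, or $B$ satisfies the conclusion of Lemma~\ref{linear}.
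\end{itemize}

\section{Elements of odd order}

In this section $p$ is odd.

\begin{lem}\label{height}
We have $p=3$, and every conjugate triple has height at most $3$. One of height $3$ has a quotient $ASL_2(3)$ in which its three conjugate generators each fix a point.
\end{lem}
\begin{proof}
By the Baer--Suzuki theorem, some two members of $\C$ generate a group that is not a $p$-group. So a marked element $x$ acts nontrivially on a layer of order prime to $p$. This gives a conjugate triple $V\rtimes\gen x$ of height $2$.

Now take any conjugate triple of greatest height, and apply Lemma~\ref{step} and $(\dagger)$ to a minimal lift. Lemma~\ref{linear}(a) must hold for $B$. The resulting primitive quotient factors through the original triple, by Lemma~\ref{lift}.
\end{proof}

\begin{lem}\label{three}
Let $W$ be a layer for $A$, and let $x\in\C\cap A$.
\begin{itemize}
\item[(a)] If $x$ acts nontrivially on $W$, then $W$ has characteristic $2$ or $3$.
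\item[(b)] If $W$ has characteristic $3$, then $A/C_A(W)$ has no four-group that is normalized but not centralized by $x$.
\item[(c)] Let $W$ have characteristic $3$. If $U_1$ and $U_2$ are commuting $x$-invariant $2$-subgroups of $A/C_A(W)$ with $U_i=[U_i,x]$, then $[W,U_1,U_2]=0$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Otherwise there is a conjugate triple $V\rtimes\gen x$ with $V$ of characteristic at least $5$. A minimal lift $K$ has no quotient $A_4$. As $ASL_2(3)$ maps onto $A_4$, the height of $K$ is $2$. Lemma~\ref{step} and $(\dagger)$ now give a conjugate triple of height $3$ with no quotient $A_4$. This contradicts Lemma~\ref{height}.

(b) Otherwise a conjugate triple $A_4$ acts faithfully and irreducibly on a $3$-dimensional layer $V$, and $\dim[V,x]=2$. Apply Lemma~\ref{up} to a minimal lift of $A_4$. Either this lift has height at least $3$, or $V\rtimes A_4$ is a conjugate triple of height $3$. Neither group has a quotient as in Lemma~\ref{height}.

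(c) Suppose that $W_1=[W,U_1,U_2]\ne0$. Choose an $x$-minimal subgroup $Q_1$ of the group induced by $U_1$ on $W_1$, and put $W_2=[W_1,Q_1]$. Choose an $x$-minimal subgroup $Q_2$ of the group induced by $U_2$ on $W_2$. By (b), each $Q_i$ acts on $[W_2,Q_2]$ as $Q_8$, with its involution acting as $-1$. Their central product contains a diagonal four-group that contradicts (b).
\end{proof}

\section{Involutions}

In this section $p=2$.

\begin{lem}\label{nine}
The order of a product of two members of $\C$ is divisible neither by $9$ nor by a prime $\ell\ge5$.
\end{lem}
\begin{proof}
If $S$ is a conjugate triple, then $S'/S''$ has odd order and is inverted by the generators. For $\ell\ge5$, let $\mathcal K_\ell$ be the set of conjugate triples with $S'/S''$ a nontrivial cyclic $\ell$-group. Let $\mathcal K_3$ be the set of those with $S'/S''$ a cyclic $3$-group of order at least $9$, and with no quotient $S_4$. It suffices to show that these sets are empty. We treat $\ell\ge5$ first. Afterwards marked elements centralize all layers of characteristic at least $5$, so every section that they generate is a $\{2,3\}$-group.

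The set $\mathcal K_\ell$ is closed under taking minimal lifts. Indeed, the quotients $S_4$ and $D_{2s}$ of a minimal lift, for odd primes $s$, all factor through the original triple.

Next, a nonabelian quotient $S\not\cong S_3$ of a member of $\mathcal K_\ell$ lies in $\mathcal K_\ell$. This is clear unless $\ell=3$ and $S/S''\cong S_3$. In that case take a chief factor $S''/N$. It is not centralized by $S'$, because $S'/S''$ is cyclic. So $S/N\cong S_4$, which is excluded.

It follows that no member of $\mathcal K_\ell$ satisfies any conclusion of Lemma~\ref{linear}(b). Now suppose that $A\le G$ is a member of $\mathcal K_\ell$ of greatest height. If the height is $2$, then $A$ is dihedral. So in every case Lemma~\ref{step} gives $V\rtimes B$ with $B\in\mathcal K_\ell$. By $(\dagger)$ we have $V\rtimes B\in\mathcal K_\ell$, a contradiction.
\end{proof}

We shall often use the following remark. If a marked element $x$ inverts an element of order $3$ in a section, then it inverts a preimage of order $3$. To see this, take a generator of the Sylow $3$-subgroup of $\gen{xx^g}$ for a suitable $g$.

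Let a section $\Gamma$ act on a layer $V$ of characteristic $3$. For $u\in\Gamma$ of order $3$, put $N_u=1+u+u^2$. Let $J(u)$ be generated by the marked elements that invert $u$. Then
\begin{equation}\label{norm}
J(u)\text{ fixes every vector of }VN_u.
\end{equation}
Indeed, suppose that a marked element $x$ inverts $u$ and moves a vector of $VN_u$. Then $x$ inverts some $v\in V$ with $vN_u\ne0$. After lifting $u$, the conjugates $xv$ and $xu$ of $x$ have product $v^{-1}u$, which has order $9$. This contradicts Lemma~\ref{nine}.

Note that $J(u)$ is normal in $N_\Gamma(\gen u)$. It contains every element of order $3$ that commutes with $u$ and is inverted together with $u$ by a marked element.

\begin{lem}\label{gl}
Let $V$ be a layer for $A$ of characteristic $3$. Then $A/C_A(V)$ has no subgroup $GL_2(3)$ whose noncentral involutions are marked.
\end{lem}
\begin{proof}
Suppose otherwise. By Lemma~\ref{up}, the affine group $3^2\rtimes GL_2(3)$ is a triple.

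\emph{Step 1.} We find a triple $A_2\le G$ and a normal $3$-subgroup $Y_0$ such that $\Gamma=A_2/Y_0$ and $T=O_2(\Gamma)$ have the following two properties.
\begin{itemize}
\item We have $\Gamma/T=E\rtimes GL_2(3)$, where $E$ is $3^2$ or extraspecial of order $27$. The complement acts naturally on $E/E'$, and its noncentral involutions are marked.
\item If $N$ denotes $O^2$ of the preimage of $E$, then $N\cap T\ne1$.
\end{itemize}

Take a minimal lift of the affine group. Modulo a normal $2$-subgroup, it is an extension of a $3$-group $P$ by $GL_2(3)$. In this quotient a marked involution $x$ normalizes a subgroup $Q_8$ lifting $O_2(GL_2(3))$. It also inverts an element of order $3$ in the normalizer of $Q_8$ that maps nontrivially to $GL_2(3)$. These generate a complement $GL_2(3)$ to $P$. Let $E\le P$ be $Z(Q_8)$-minimal for this complement. Then $E$ is as described, and $x$ inverts $E'$. By Lemma~\ref{up}(c), there is a triple $A_1\le G$ with $A_1/O_2(A_1)=E\rtimes GL_2(3)$.

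If the second property holds for $A_1$, take $A_2=A_1$ and $Y_0=1$. Otherwise $E$ lifts to a normal subgroup of $A_1$. Take a witness for an element $[x,e]\in E\setminus E'$. Its module $V$ has characteristic $2$. If $E'$ acts nontrivially on $V$, then $\dim[V,x]=\frac12\dim V$. If not, $x$ moves six of the eight eigenspaces of $E$, so $\dim[V,x]\ge\frac38\dim V$. By Lemma~\ref{up}(c), suitable $R$-conjugates of the generators of $A_1$ generate a group $A_2$ that covers $V$. Then $A_2Y=RA_1$. Take $Y_0=A_2\cap Y$, and replace $E$ by its image.

\emph{Step 2.} The conjugates of $x$ generate a group containing $N$, so $x$ does not centralize $N\cap T$. Lemma~\ref{witness}(a) gives an irreducible layer for $A_2$, of characteristic $3$, on which $N\cap T$ acts nontrivially. This layer is a $\Gamma$-module.

Choose $u\in\Gamma$ of order $3$ that maps into the complement $GL_2(3)$. Two commuting noncentral involutions of the complement invert its image. By the remark above and Sylow's theorem, they have marked preimages that invert $u$. Their product $t$ is a $2$-element of $J(u)$ that centralizes $u$ and maps to $-1$. If $E'\ne1$, then $x$ also inverts commuting elements $w$ and $c$ of order $3$ that map into $E\setminus E'$ and $E'\setminus\{1\}$ respectively. Thus $c\in J(w)$.

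Put $\Gamma_0=O^2(\Gamma)$ and $\Gamma_1=\Gamma_0\gen t$. Then $\Gamma_0$ is generated by the $\Gamma_0$-conjugates of $u$, and $N=[N,t]$. Extend scalars, and let $V$ be a composition factor for $\Gamma_1$ on which $N$ acts nontrivially. Replace all groups by their images on $V$. We still have $VN_u(t-1)=0$, and also $VN_w(c-1)=0$ when $w$ and $c$ are defined.

\emph{Step 3: $\Gamma_0$ centralizes each abelian normal subgroup of $\Gamma_1$.} Let $\Omega$ be the set of characters of such a subgroup on $V$. If $u$ moves $\chi\in\Omega$, then $t$ fixes $\chi$ and centralizes $V_\chi$, because $VN_u(t-1)=0$.

Suppose that $N$ acts trivially on $\Omega$ and that $u$ moves $\chi$. Then $N=[N,t]$ centralizes $V_\chi$, and hence $V$, which is false. So if $N$ acts trivially on $\Omega$, then so does $\Gamma_0$, as required.

Suppose instead that $N$ acts nontrivially on $\Omega$. In a solvable primitive group, a nontrivial element fixes at most half of the points, and an element of order $3$ fixes at most a third. Apply this to primitive quotients of the orbits of $N\gen t$ and of $\Gamma_0$. Then $t$ fixes at most $|\Omega|/2$ points and $u$ fixes at most $|\Omega|/3$. Some point is moved by both, a contradiction.

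\emph{Step 4.} As $O_3(\Gamma_1)=1$, we can choose a normal $2$-subgroup $Q$ of $\Gamma_1$ minimal subject to $[Q,N]\ne1$. Then $Q=[Q,N]\le N$. By Step 3, $Q$ is nonabelian and $\Gamma_0$ centralizes $Z(Q)$. Minimality shows that $\ol Q=Q/Z(Q)$ is an irreducible module for $\Gamma_0$. This action comes from $E\rtimes SL_2(3)$, with $E$ acting nontrivially. For a suitable character $\lambda$ of $Z(Q)$ on $V$, the commutator form $\lambda([\ ,\ ])$ on $\ol Q$ is nonzero, and hence nondegenerate.

If $E'$ centralizes $\ol Q$, put $(s,j)=(u,t)$. Then $u$ has two orbits of length $3$ on the eight eigenspaces of $E$, and $t$ interchanges these orbits. Otherwise put $(s,j)=(w,c)$. In both cases $\dim[\ol Q,s]\ge4$, and $j$ acts nontrivially on $C_{\ol Q}(s)$.

The space $[\ol Q,s]$ contains an $s$-invariant totally isotropic plane. This gives a four-group of transformations of $V_\lambda$ on which $s$ acts nontrivially. Hence $V'=V_\lambda N_s\ne0$. Now $V'$ is invariant under $C_Q(s)$ and is centralized by $j$. So it is centralized by $[C_Q(s),j]$. But $C_{\ol Q}(s)$ is nondegenerate, so no element of $C_Q(s)\setminus Z(Q)$ centralizes $V'$. This is a contradiction.
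\end{proof}

\begin{lem}\label{tensor}
Let $Y_0$ be a normal $3$-subgroup of a solvable subgroup $K$ of $G$, and put $\Gamma=K/Y_0$ and $T=O_2(\Gamma)$. Suppose that $\Gamma/T=S_3\times S_3$, with $((12),(12))$ and $((12),1)$ marked. Then each chief factor of $\Gamma$ in $T$ is centralized by one of the two factors $A_3$.
\end{lem}
\begin{proof}
Suppose not. Choose a marked element $x\in\Gamma$ over $((12),(12))$. It inverts an element $u_1$ of order $3$ over the first $A_3$. It also inverts an element $u_2\in C_\Gamma(u_1)$ of order $3$ over the second. Choose a marked element $y$ over $((12),1)$ that inverts $u_1$. Put $s=u_1u_2$ and $s'=u_1u_2^{-1}$.

The offending chief factor is the tensor product of the two natural modules. So $u_1$ acts nontrivially on $C_T(s)$. Let $U\le C_T(s)$ be $\gen{u_1}$-minimal for $\gen{x,u_1}$, and choose $v\in U$ with $[x,v]\notin\Phi(U)$.

Each of $xy^{u_1}$ and $xx^{sv}$ is a product of a $2$-element and a commuting $3$-element. Hence the triple $\gen{x,y^{u_1},x^{sv}}$ contains $y$, $u_1$, $s$ and $U$. Lift it to $K$ and apply Lemma~\ref{witness}(a). We obtain a layer $V$ for this triple, of characteristic $3$, on which $U$ acts nontrivially. By Lemma~\ref{gl}, $U$ acts as a four-group. We now work inside this triple.

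The group $J(u_1)$ contains $xy$ and the Sylow $3$-subgroup $\gen{u_1,u_2}$. By the Frattini argument, it contains an element $t$ that centralizes $u_1$ and inverts $u_2$. Then $U^t$ centralizes $s'$, and $U^t=[U^t,u_1]$. Since $u_1\in J(s')$, we get $U^t\le J(s')$.

Let $v_1\in V$ be an eigenvector of $U$ for a nontrivial character. Then $v_0=v_1N_{u_1}$ is a nonzero vector of $[V,U]$. By \eqref{norm}, both $s$ and $t$ fix $v_0$. As $s$ preserves the eigenspaces of $U$, it fixes $v_1$. Now $s'=u_1^2s^{-1}$, so $v_0=v_1N_{s'}$. By \eqref{norm} again, $U^t$ fixes $v_0$. Therefore $U$ fixes $v_0$, a contradiction.
\end{proof}

\section{Twisted pairs}

We now know that $p\le3$. Define $r$ by $\{p,r\}=\{2,3\}$. By Lemmas \ref{three}(a) and \ref{nine}, sections generated by marked elements are $\{2,3\}$-groups, and the prime $\ell$ in a witness is $2$ or $3$. An $x$-minimal $r$-group has order $3$ if $p=2$, and is a four-group or $Q_8$ if $p=3$.

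\begin{lem}\label{inv}
Let $x\in\C$ normalize solvable subgroups $U_2\trianglelefteq U_1$ of $G$, where $U_1/U_2$ is an $x$-minimal $r$-group. Then $x$ normalizes an $r$-subgroup of $U_1$ that covers $U_1/U_2$.
\end{lem}
\begin{proof}
For $p=2$, this is the remark after Lemma~\ref{nine}. For $p=3$, let $K$ be a minimal lift of $U_1\gen x/U_2$ containing $x$. By Lemmas \ref{lift} and \ref{height}, $K$ has height $2$. So $O^3(K)$ is nilpotent, and is the required $2$-group.
\end{proof}

Let $x\in\C$. Call $(U,M)$ an \emph{$x$-chain} if the following hold.
\begin{itemize}
\item $U$ is an $x$-invariant $r$-group, $U=[U,x]$, and $x$ is irreducible on $U/\Phi(U)$.
\item $M$ is a $p$-group that is $U$-minimal for $U\gen x$.
\end{itemize}
Then $MU\gen x=\gen{x,x^g,x^h}$ whenever $g\in U\setminus\Phi(U)$ and $h\in M$ with $[x,h]\notin\Phi(M)$.

\begin{lem}\label{chain}
Let $x,y\in\C$ generate a $p$-group $T$, and put $t=x^{-1}y$. Let $W$ be a layer of characteristic $r$ for a group $A\geq T$. Suppose that $(U,M)$ is an $x$-chain in $A/C_A(W)$ that is centralized by $t$. Then $t$ centralizes $[W,M]$.
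\end{lem}
\begin{proof}
Let $p=2$. Then $U=\gen u$ has order $3$, and $M$ is a four-group by Lemma~\ref{gl}. Both $x$ and $y$ invert $u$, so $t$ centralizes $WN_u$. As $u$ permutes the nontrivial characters of $M$ cyclically, the $M$-submodule generated by $WN_u$ contains $[W,M]$. The claim follows.

Let $p=3$. Suppose that $t$ acts nontrivially on a composition factor $W_0$ of $[W,M]$ for $MUT$, and pass to the group induced on $W_0$. There are marked elements $x'$ and $x'c$ in $T$ that act on $MU$ as $x$ does, with $c$ a nontrivial central element of $MUT$. Indeed, take $x$ and $y$ if $T$ is abelian, and otherwise use $(*)$.

These two elements have no common fixed vector. So one of them, say $x''$, has $\dim[W_0,x'']\ge\frac12\dim W_0$. The same inequality holds on some composition factor $V$ for $MU\gen{x''}$. The group $B$ induced on $V$ is a conjugate triple of height $3$. By Lemma~\ref{up}, $V\rtimes B$ is a conjugate triple of height $4$. This contradicts Lemma~\ref{height}.
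\end{proof}

A \emph{twisted pair} consists of distinct $x,y\in\C$ that generate a $p$-group and normalize an $x$-minimal $r$-subgroup $U$ of $G$, with $t=x^{-1}y$ centralizing $U$. For $g\in U\setminus\Phi(U)$, the element $x^{-1}y^g=[x,g]t$ is a product of commuting elements of coprime orders. Hence
\begin{equation}\label{absorb}
\gen{x,y^g}=U\gen{x,y}.
\end{equation}
So $U$ can be added to $\gen{x,y}$ without using a further generator.

\begin{prop}\label{twist}
There is no twisted pair.
\end{prop}
\begin{proof}
Suppose that there is one. By $(*)$ we may assume that $x$ and $y$ commute.

\emph{Step 1: a local subgroup.} Take a witness for $t$ in the triple $U\gen{x,y}$. Then $Y$ is a $p$-group and $\ol R$ is an $r$-group. The normal $r$-subgroup $U$ centralizes $V$, and hence $\ol R$. So $C_R(U)$ covers $\ol R$. The group $\gen{x,y}$ induces a group of order $p$ on $\ol R$. After interchanging $x$ and $y$ if necessary, $\ol R$ is $x$-minimal.

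By Lemma~\ref{inv}, $x$ normalizes a subgroup $P_0\le C_R(U)$ that maps isomorphically onto $\ol R$. Put $P=\gen{P_0^{\gen{x,y}}}$. Then
\[
P=O_p(P)P_0=O^p(P)=[P,t].
\]
If $p=2$, then $x$ inverts $P/O_2(P)$ and $y$ centralizes it.

We keep $x$, $P$ and $P_0$ fixed. Call $y'\in\C$ \emph{admissible} if $\gen{x,y'}$ is a $p$-group, $y'$ normalizes $P$, and $y'$ induces the same automorphism of $P$ as $y$ does. From now on $y$ denotes any admissible element, $t=x^{-1}y$, and $T=\gen{x,y}$. We still have $P=\gen{P_0^T}=[P,t]$.

The subgroup $\Lambda=N_G(P)$ is proper, so $\Lambda_0=\gen{\C\cap\Lambda}$ is solvable. Let $\Lambda_i$ be the $i$th term of the derived series of $\Lambda_0$. It is normal in $\Lambda$. Consider the following assertions.
\begin{itemize}
\item[(I$_i$)] For some admissible $y$, there is an $x$-minimal $r$-group $U\le\Lambda_i$ centralized by $t$ and $P$.
\item[(II$_i$)] For some admissible $y$, there is an $x$-chain $(U,M)$ in $G$ centralized by $t$ and $P$, with $M\le\Lambda_i$.
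\end{itemize}
Assertion (I$_0$) holds. We prove that (I$_i$) implies (II$_{i+1}$), and that (II$_i$) implies (I$_i$). This will contradict the solvability of $\Lambda_0$. Fix $\rho\in P_0\setminus\Phi(P_0)$.

\emph{Step 2: {\rm(I$_i$)} implies {\rm(II$_{i+1}$)}.} Let $g\in U\setminus\Phi(U)$. By \eqref{absorb}, $A=UPT=\gen{x,y^g,x^\rho}$ is a triple. Take a witness for $[x,g]$. Here $Z=U$, the group $Y$ is an $r$-group, and $\ol R$ is a $p$-group.

The group $P$ centralizes $V$. For $p=3$ this is Lemma~\ref{three}(c). For $p=2$ we have $A/O_2(A)\cong S_3\times S_3$, and we apply Lemma~\ref{tensor} to $RA/Y$. Modulo $P$, the element $t$ lies in the normal $p$-subgroup $C_T(U)$, so it also centralizes $V$. Hence $P$ and $t$ centralize $\ol R$, and $(U,\ol R)$ is an $x$-chain.

By Lemma~\ref{chain}, $t$ centralizes $W=[W,X]$. By coprime action, it centralizes $X\cap Y$, and then $X$. So $P=[P,t]$ centralizes $X$. Thus $X\le\Lambda$. The equation $X=[X,U]$ gives first $X\le\Lambda_i$ and then $X\le\Lambda_{i+1}$.

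Let $S$ be an $x$-invariant Sylow $p$-subgroup of $X$. The group $N_{XU}(S)$ covers $XU/X\Phi(U)\cong U/\Phi(U)$. By Lemma~\ref{inv}, it has an $x$-invariant $r$-subgroup $U_1$ that covers this quotient. Choose $U_1$ minimal. Then $XU_1=XU$, so $U_1$ acts nontrivially on $S$. Let $M\le S$ be $U_1$-minimal for $U_1\gen x$. The chain $(U_1,M)$ satisfies (II$_{i+1}$).

\emph{Step 3: {\rm(II$_i$)} implies {\rm(I$_i$)}.} Choose $g$ and $h$ as in the remark after the definition of a chain. The element $[x,h\rho]=[x,\rho][x,h]$ is a product of commuting elements of coprime orders. Hence $A=MUPT=\gen{x,y^g,x^{h\rho}}$ is a triple. Take a witness for $[x,h]$. Here $Z=M$, the group $Y$ is a $p$-group, and $\ol R$ is an $r$-group. By Lemma~\ref{chain}, $t$ centralizes $V$, and so does $P=[P,t]$. Hence both centralize $\ol R$.

We claim that $P$ centralizes each chief factor $W'$ of $RA$ in $W$. Suppose not. The image of $P$ is normal in $RA/Y$, so $O_p(P)$ centralizes $W'$ and $P_0$ has no fixed points on it. Since $x$ acts nontrivially on $V$, there is an $x$-invariant subgroup $\ol U=[\ol U,x]$ of $\ol R$ that is not contained in $\Phi(\ol R)$. If $p=2$, take it of order $3$. As $\ol R$ is $Z$-minimal and acts nontrivially on $W'$, the group $\ol U$ acts nontrivially on $W'$. For $p=3$ this contradicts Lemma~\ref{three}(c). For $p=2$ it contradicts Lemma~\ref{tensor}, applied to the group generated by $P$, $T$ and the preimage of $\ol U$ in $R$.

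Since $P=O^p(P)$, it now centralizes $W$, then $X\cap Y$, and finally $X$. Thus $X\le\Lambda$ and $X=[X,M]\le\Lambda_i$.

Choose an $x$-minimal subgroup of $\ol R$. The elements $x$ and $y$ act on it in the same way. By Lemma~\ref{inv}, each of them normalizes a Sylow $r$-subgroup of its preimage in $X$. So for some $k\in X\cap Y$, the elements $x$ and $y^k$ normalize the same Sylow $r$-subgroup $U_1$. The element $y^k$ is admissible, because $k$ centralizes $P$ and $TY$ is a $p$-group. Also $x^{-1}y^k$ centralizes $U_1$. This proves (I$_i$).
\end{proof}

\begin{cor}\label{pairs}
Let $a,b\in\C$, and suppose that $D=\gen{a,b}$ is not a $p$-group. Then $|D:O^p(D)|=p$, and neither $a$ nor $b$ lies in $O^p(D)$.
\end{cor}
\begin{proof}
Suppose first that $b\in O^p(D)$. Then $O^p(D)=\gen{b^D}$ is generated by $p$-elements and has no quotient of order $p$. So it is perfect, which is impossible. The same holds for $a$. It remains to find a twisted pair when $D/O^p(D)$ is noncyclic.

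If $p=2$, then $|ab|$ is divisible by $6$. Two generating involutions of a Sylow $2$-subgroup of $D$, conjugate to $a$ and $b$, form a twisted pair.

Let $p=3$. Then $D$ has a quotient $W\rtimes T$, where $T\cong D/O^3(D)$ and $W$ is a nontrivial irreducible module of characteristic $2$. The group $T$ is generated by two marked elements, conjugate to the images of $a$ and $b$. Neither centralizes $W$, since the images of $a$ and $b$ generate $W\rtimes T$.

We find distinct marked elements $x,y\in T$ that normalize a four-group $W_0\le W$ and act on it in the same nontrivial way. If $T$ induces an abelian group on $W$, then $|W|=4$. In this case take the two generators, inverting one if necessary. Otherwise $(*)$ gives a generator $x$ with conjugates acting as $xc$ and $xc^{-1}$, where $c$ is a scalar of order $3$ for an $\mathbb F_4$-structure on $W$. Let $W_0$ be an eigenline on which $x$ is nontrivial. One of these conjugates acts on $W_0$ as $x^{-1}$. Let $y$ be its inverse. Then $y\ne x$, as $x$ is not a scalar.

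The section $W_0\gen{x,y}$ is a triple, as in \eqref{absorb}. Let $K$ be a minimal lift. The Sylow $2$-subgroups of $K$ have Frattini quotient $W_0$. By Lemma~\ref{inv}, marked preimages of conjugates of $x$ and $y$ each normalize one of them. After conjugation, both preimages normalize the same Sylow $2$-subgroup $U$ and lie in one Sylow $3$-subgroup of $N_K(U)$. They are distinct, and they act in the same way on $U/\Phi(U)$ and hence on $U$. So they form a twisted pair.
\end{proof}

\section{The graph on the class}

Let $\Delta$ be the graph whose vertices are the subgroups $\gen a$ with $a\in\C$. Two vertices are adjacent if they do not generate a $p$-group.

\begin{lem}\label{path}
The graph $\Delta$ has no induced path on four vertices.
\end{lem}
\begin{proof}
Let $a_1,a_2,a_3,a_4$ generate the vertices of such a path, in order. Put $H=\gen{a_1,\dots,a_4}$ and $N=O^p(H)$. Then $H$ is solvable and $N\neq1$. By Corollary~\ref{pairs}, we can choose the generators so that they all lie in one coset of $N$.

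Take a chief factor $N/N_1$ of $H$. It is a $p'$-group. If $\gen{a_i,a_j}$ is a $p$-group, then $a_i^{-1}a_j\in N_1$. The complement of the path is connected, so all the $a_i$ have the same image in $H/N_1$. Thus $H/N_1$ is a $p$-group, a contradiction.
\end{proof}

A finite graph with at least two vertices and no induced path on four vertices has a pair of \emph{twins} \cite{CLS}. These are distinct vertices that have the same neighbors among the remaining vertices. Let $\gen a$ and $\gen b$ be twins in $\Delta$.

Having the same open neighborhood is a $G$-invariant equivalence relation, and so is having the same closed neighborhood. Our twins are equivalent under one of these relations. Their equivalence class is invariant under $\gen{a,b}$, and any two of its members are twins of the same kind.

\subsection{Adjacent twins}
By Corollary~\ref{pairs} and Lemma~\ref{inv}, the group $\gen{a,b}$ contains an $a$-minimal $r$-group $U$. So we may assume that $b=a^g$ with $g\in U\setminus\Phi(U)$. Take a witness for $a^{-1}b$ in $U\gen a$. Then $\ol R$ is a $p$-group, and $a$ acts nontrivially on $V$.

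Choose $v$ in an $a$-invariant Sylow $p$-subgroup of $R$, such that $a$ moves the image of $v$ in $V$. Put $w=a^v$. Then $\gen w\ne\gen a$, and $\gen{a,w}$ is a $p$-group. But $\gen{b,w}$ acts on $V$ as $U\gen a$ does, so it is not a $p$-group. Hence $\gen a$ and $\gen b$ are not twins.

\subsection{Nonadjacent twins}
By $(*)$ we may assume that $a$ and $b$ commute. Take a witness for $a^{-1}b$ in $\gen{a,b}$. Then $Y$ is a $p$-group, and $\gen{a,b}$ induces a group of order $p$ on $V$.

Suppose that one of the two elements, say $b$, centralizes $V$. Then it centralizes $\ol R$. Let $w=a^v$, where $v\in R$ has an image in $V$ that is moved by $a$. Then $\gen{b,w}$ is a $p$-group and $\gen{a,w}$ is not, a contradiction.

It follows that $p=3$ and that $b$ acts on $V$ as $a^{-1}$. The element $w$ just defined is now adjacent to both $a$ and $b$. By Corollary~\ref{pairs} and the action on $V$,
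\[
a^{-1}w\in O^3(\gen{a,w})\quad\text{and}\quad bw\in O^3(\gen{b,w}).
\]
Repeat the argument with $b^{-1}$ in place of $b$. This gives $w'\in\C$ with
\[
a^{-1}w'\in O^3(\gen{a,w'})\quad\text{and}\quad b^{-1}w'\in O^3(\gen{b,w'}).
\]
Put $H=\gen{a,b,w,w'}$. Modulo $O^3(H)$ we have $w=w'=a=b=b^{-1}$, so $H=O^3(H)$. But $H$ is a nontrivial solvable group generated by $3$-elements, so it has a quotient of order $3$. This contradiction proves Theorem A*, and with it Theorem A.

\begin{thebibliography}{GGKP2}

\bibitem[AF]{AF}
A.~Al-Roqi and P.~Flavell, \emph{On the Fitting height of a soluble group that is generated by a conjugacy class of $3$-elements}, Bull. Lond. Math. Soc. \textbf{39} (2007), 973--981.

\bibitem[AL]{AL}
J.~Alperin and R.~Lyons, \emph{On conjugacy classes of $p$-elements}, J. Algebra \textbf{19} (1971), 536--537.

\bibitem[CLS]{CLS}
D.~G. Corneil, H.~Lerchs and L.~Stewart Burlingham, \emph{Complement reducible graphs}, Discrete Appl. Math. \textbf{3} (1981), 163--174.

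\bibitem[Fi]{Fi}
B.~Fischer, \emph{Finite groups generated by $3$-transpositions. I}, Invent. Math. \textbf{13} (1971), 232--246.

\bibitem[Fl1]{Fl1}
P.~Flavell, \emph{Finite groups in which every two elements generate a soluble subgroup}, Invent. Math. \textbf{121} (1995), 279--285.

\bibitem[Fl2]{Fl2}
P.~Flavell, \emph{On the Fitting height of a soluble group that is generated by a conjugacy class}, J. London Math. Soc. \textbf{66} (2002), 101--113.

\bibitem[FGG]{FGG}
P.~Flavell, S.~Guest and R.~Guralnick, \emph{Characterizations of the solvable radical}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1161--1170.

\bibitem[GGKP1]{GGKP1}
N.~Gordeev, F.~Grunewald, B.~Kunyavski\u{\i} and E.~Plotkin, \emph{A description of Baer--Suzuki type of the solvable radical of a finite group}, J. Pure Appl. Algebra \textbf{213} (2009), 250--258.

\bibitem[GGKP2]{GGKP2}
N.~Gordeev, F.~Grunewald, B.~Kunyavski\u{\i} and E.~Plotkin, \emph{From Thompson to Baer--Suzuki: a sharp characterization of the solvable radical}, J. Algebra \textbf{323} (2010), 2888--2904.

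\bibitem[Gu]{Gu}
S.~Guest, \emph{A solvable version of the Baer--Suzuki theorem}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5909--5946.

\bibitem[GKPS]{GKPS}
R.~Guralnick, B.~Kunyavski\u{\i}, E.~Plotkin and A.~Shalev, \emph{Thompson-like characterizations of the solvable radical}, J. Algebra \textbf{300} (2006), 363--375.

\bibitem[Is]{Is}
I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem[Sa]{Sa}
L.~Sabatini, \emph{Arithmetic properties of solubilizers}, arXiv:2610.03151.

\end{thebibliography}

\end{document}
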